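\documentclass[aps,prl,twocolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\providecommand{\tr}{\operatorname{tr}}
\providecommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Var}{\operatorname{Var}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\dket}[1]{|#1\>\!\>}
\newcommand{\dbra}[1]{\<\!\<#1|}

\begin{document}

\title{Complete universal steering inequalities with dimension-independent convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal steering inequalities of Zhu, Hayashi, and Chen apply to arbitrary assemblages at a cost linear in the number of settings, but they miss many steerable assemblages. We strengthen them to a complete hierarchy with the same scaling and prove that it converges at a rate independent of both the dimension and the number of settings. If an assemblage with $n$ outcomes per setting obeys the $k$th inequality, then one local hidden state model reproduces all its ensembles to within trace distance $\min\{\frac12\sqrt{(n-1)/k},\,50(\ln^2n/k)^{1/3}\}$. At fixed accuracy, the resulting test has size polynomial in the dimension for fixed $n$ and quasipolynomial in general. The guarantees known for earlier complete tests are exponential in the dimension or in the number of settings. We show that the rate $k^{-1/2}$ is optimal for fixed $n$ and that the level must grow at least like $\ln n$. As a consequence, we obtain monogamy relations for steering and Bell nonlocality that depend only on the numbers of parties and outcomes.
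\end{abstract}

\maketitle

\emph{Steering} is the ability to prepare, by measuring one half of an entangled pair, ensembles of the other half that no preexisting local state can explain \cite{EPR,Schr,WJD}. It certifies entanglement when one device is untrusted, and it underlies one-sided device-independent key distribution \cite{Bran}. Deciding whether it occurs is equivalent to deciding whether a set of measurements is incompatible \cite{QVB,UMG,UBGP}. The question can be cast as a semidefinite program (SDP), but with $m$ settings and $n$ outcomes this program has $n^m$ matrix variables \cite{Pusey,SNC}.

Several routes around this growth have been explored. Zhu, Hayashi, and Chen derived universal steering inequalities from order-monotonic quadratic functions on ensembles \cite{ZHC}. Their SDP is linear in $m$ and polynomial in the dimension $d$ of the steered system. The underlying function is optimal among quadratic ones \cite{HJN}, yet the criterion is only sufficient for steering. Porto \emph{et al.} gave convergent linear programs of size linear in $m$, which use of order $\epsilon^{-(d-1)}$ hidden states to reach accuracy $\epsilon$ in the white-noise robustness \cite{Porto}. De Gois \emph{et al.} adapted the symmetric extensions of Ref.~\cite{DPS} to assemblages and proved completeness without a rate \cite{deGois}. Rates follow from trace-norm de Finetti theorems \cite{CKMR,NOP,JWX}, but these need a level that grows as a power of $d$. Theorems for restricted measurements involve the logarithm of the dimension of the party that is not extended \cite{BCY,BH,LOCC}. In a steering test this is the untrusted party, whose dimension is not bounded. Dimension-free theorems are known in the Hilbert--Schmidt norm \cite{JWX,Miya}, which loses a dimension factor on conversion to trace distance.

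In this paper, we show that the level needed to detect a given amount of steering depends on neither $d$ nor $m$, and depends only polylogarithmically on $n$. We first turn symmetric extensions into a family of universal inequalities whose second level already implies those of Ref.~\cite{ZHC}. We then prove the convergence rate, give a lower bound that matches it for fixed $n$, and derive monogamy relations. The proof starts from the argmax rounding method of Jeronimo, Wu, and Xu \cite{JWX}. The polylogarithmic bound requires, in addition, a measurement that selects a nearly optimal outcome in a reproducible way, even when the copies on which it acts are entangled.

Let Alice choose a setting $x\in\{1,\dots,m\}$ and report an outcome $a\in\{1,\dots,n\}$, where $n\geq2$. Bob is left with an unnormalized state $\rho_{a|x}$ on $\mathbb C^d$, possibly zero. Each \emph{ensemble} $\{\rho_{a|x}\}_a$ sums to the same state $\rho_B$, and we write $\varrho=\{\rho_{a|x}\}$ for the \emph{assemblage}. A coarse graining of an ensemble $\{\sigma_\lambda\}$ is an ensemble $\{\sum_\lambda p(a|\lambda)\sigma_\lambda\}_a$ with $p$ stochastic. The assemblage is unsteerable if all its ensembles are coarse grainings of a single one. Following Ref.~\cite{ZHC}, a function on assemblages is \emph{order monotonic} if it does not increase when we pass to an assemblage each of whose ensembles is a coarse graining of one of the original ensembles. Results on joint measurability of $\{M_{a|x}\}$ follow by taking $\rho_{a|x}=M_{a|x}/d$.

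We quantify steering by the trace distance in the worst setting (cf.\ Ref.~\cite{Ku}),
\begin{equation}
\Delta(\varrho)=\min_{\{\sigma_{a|x}\}}\max_x\frac12\sum_a\|\rho_{a|x}-\sigma_{a|x}\|_1,
\end{equation}
where the minimum is over normalized unsteerable assemblages. It vanishes exactly when $\varrho$ is unsteerable. A \emph{test} consists of a probability distribution $\mu_x$ and operators $0\leq F_{a|x}\leq1$. Its value and its local bound are
\begin{equation}
\begin{aligned}
V(\varrho)&=\sum_{x}\mu_x\sum_a\tr(F_{a|x}\rho_{a|x}),\\
\beta&=\max_{\|u\|=1}\sum_x\mu_x\max_a\<u|F_{a|x}|u\>.
\end{aligned}
\end{equation}
Trace-norm duality and the minimax theorem, applied to the convex set of operators $\mu_xF_{a|x}$, give
\begin{equation}\label{eq:dual}
\Delta(\varrho)=\max_{\text{tests}}\,[V(\varrho)-\beta].
\end{equation}

To construct the inequalities, let $\Sym^k$ be the symmetric subspace of $(\mathbb C^d)^{\otimes k}$. Call $\omega$ a \emph{lift} of $\rho$ if $\omega\geq0$ is supported on $\Sym^k$ and has one-site marginal $\rho$. Define
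\begin{equation}\label{eq:nu}
\nu_k(\varrho)=\min\Bigl\{\tr\Omega\,\Big|\,\Omega\geq\sum_a\omega_{a|x}\ \ \forall x\Bigr\},
\end{equation}
where $\Omega$ acts on $\Sym^k$ and $\omega_{a|x}$ ranges over the lifts of $\rho_{a|x}$. Always $\nu_k\geq1$. Equality means that $\varrho$ has a nonsignalling symmetric extension of the kind studied in Ref.~\cite{deGois}.

A variant incorporates a positive definite probe $Q$. Write $X\trianglerighteq X'$ if both $X-X'$ and its partial transpose on the first site are positive, and put
\begin{equation}
\mathcal M_Q(X)=\tr_{2,\dots,k}\bigl[X(1\otimes Q^{\otimes(k-1)})\bigr].
\end{equation}
Let $\nu_{k,Q}(\varrho)$ be the minimum of $\tr\mathcal M_Q(\Omega)$ over operators on $\Sym^k$ with $\omega_{a|x}\trianglerighteq0$, $\mathcal M_Q(\omega_{a|x})=\rho_{a|x}$, and $\Omega\trianglerighteq\sum_a\omega_{a|x}$ for all $x$. For $Q=1$ this only adds constraints to Eq.~\eqref{eq:nu}, so $\nu_k\leq\nu_{k,1}$.

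\begin{theorem}\label{thm:USI}
The functions $\nu_k$ and $\nu_{k,Q}$ are order monotonic and nondecreasing in $k$. Every unsteerable assemblage satisfies $\nu_k\leq1$ and $\nu_{k,Q}\leq1$.
\end{theorem}
\begin{proof}
Applying a stochastic map to the lifts of an ensemble gives lifts of the coarse-grained ensemble with the same sum. This proves order monotonicity. Tracing out one site against $Q$ (against $1$ for $\nu_k$) maps feasible points at level $k+1$ to feasible points at level $k$ with the same objective. Finally, an unsteerable assemblage is a coarse graining of one ensemble $\{p_\lambda\psi_\lambda\}$ of pure states. For that ensemble the operators $p_\lambda\psi_\lambda^{\otimes k}/\tr(Q\psi_\lambda)^{k-1}$ are feasible and give the value $1$.
\end{proof}

The inequalities of Ref.~\cite{ZHC} read $\tau_Q(\varrho)\leq1$, where
\begin{equation}\label{eq:tau}
\tau_Q=\min\biggl\{\Tr(\mathcal R_Q\mathcal F)\,\bigg|\,\mathcal F\geq\sum_a\frac{\dket{\rho_{a|x}}\dbra{\rho_{a|x}}}{\tr(Q\rho_{a|x})}\ \forall x\biggr\}.
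\end{equation}
Here $\dket{C}$ is the operator $C$ viewed as a Hilbert--Schmidt vector, $\Tr$ is the trace on that space, and $\mathcal R_Q\dket C=\frac12\dket{QC+CQ}$. The following comparison is proved in the supplementary material.

\begin{proposition}\label{pro:compare}
Every assemblage satisfies $\tau_Q\leq\nu_{2,Q}$ for every probe $Q$. If $\rho_B=1/d$, then also $\tau_Q\leq mn/d$.
\end{proposition}

The second statement shows that the quadratic inequalities detect nothing on a maximally entangled state once $d\geq mn$. For example, take anticommuting Hermitian involutions $\gamma_1,\gamma_2$ in dimension $d\geq4$ and $\rho_{\pm|x}=(1\pm\gamma_x)/(2d)$. Then $\tau_Q\leq1$ for all $Q$, whereas $\nu_2>1$. Indeed, if $\nu_2=1$, then $\Omega=\sum_a\omega_{a|2}$ is supported where $\gamma_2\otimes\gamma_2=1$. The nonzero operator $\omega_{+|1}\leq\Omega$ is also supported where $\gamma_1\otimes1=1$, which is impossible because these two observables anticommute.

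Our main result is a quantitative converse of Theorem~\ref{thm:USI}. Put
\begin{equation}\label{eq:eps}
\varepsilon(n,k)=\min\biggl\{\frac12\sqrt{\frac{n-1}{k}},\ 50\Bigl(\frac{\ln^2n}{k}\Bigr)^{1/3}\biggr\}.
\end{equation}

\begin{theorem}\label{thm:main}
In every dimension and for every number of settings, an assemblage with $n$ outcomes satisfies
\begin{equation}
\Delta(\varrho)\leq1-\frac1{\nu_k(\varrho)}+\varepsilon(n,k).
\end{equation}
In particular, $\Delta(\varrho)>\varepsilon(n,k)$ implies $\nu_{k,1}\geq\nu_k>1$, and $\varrho$ is unsteerable if and only if $\nu_k\leq1$ for all $k$.
\end{theorem}

The theorem rests on the next proposition, whose proof occupies most of the supplementary material.

\begin{proposition}\label{pro:key}
If $\nu_k(\varrho)=1$, then $V(\varrho)\leq\beta+\varepsilon(n,k)$ for every test.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an optimal point in Eq.~\eqref{eq:nu}. For each $x$, add the positive remainder $\Omega-\sum_a\omega_{a|x}$ to $\omega_{1|x}$, and then divide all operators by $\nu=\nu_k(\varrho)$. Their marginals form an assemblage $\varrho'$ with $\nu_k(\varrho')=1$ and $\rho'_{a|x}\geq\rho_{a|x}/\nu$. Hence $V(\varrho)/\nu\leq\beta+\varepsilon(n,k)$. Since $V(\varrho)\leq1$, this gives $V(\varrho)-\beta\leq1-1/\nu+\varepsilon(n,k)$. Now apply Eq.~\eqref{eq:dual}.
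\end{proof}

The first bound in Eq.~\eqref{eq:eps} has a short proof. As in Ref.~\cite{JWX}, we round a top eigenvector of the test operator to the product vector closest to it. The new point is that the rounding error is controlled by the number of Alice's outcomes, with no reference to either dimension. This argument treats the outcomes separately and so loses $\sqrt n$. For the second bound we divide the $k$ sites into three blocks. We construct a measurement on one block that finds a nearly best outcome $a$ and acts on any symmetric state in almost the same way whichever block is used. Rounding at the level of blocks then yields a state on which this measurement is almost independent of the system, so that one outcome is nearly best for the state as a whole.

The SDP in Eq.~\eqref{eq:nu} has $mn+1$ matrix variables of order at most $d^k$. By Theorem~\ref{thm:main}, it detects every assemblage with $\Delta>\epsilon$ at level
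\begin{equation}
k=O\bigl(\min\{n/\epsilon^2,\ \ln^2n/\epsilon^3\}\bigr).
\end{equation}
For two outcomes, $k=\lceil1/(4\epsilon^2)\rceil$ suffices. Thus the fourth level detects every two-outcome assemblage with $\Delta>1/4$, however large $d$ and $m$ are. For projective measurements on a $d$-dimensional system, $n\leq d$ and the level is $O(\ln^2d)$ at fixed accuracy. By contrast, a fixed list of hidden states that approximates all unsteerable assemblages must come close to every pure state, so it is exponentially long in $d$ even at fixed accuracy.

\begin{remark}
Our guarantee is additive in trace distance. It does not give the relative accuracy in white-noise robustness obtained in Ref.~\cite{Porto}. For the different task of optimizing one given functional over states, quasipolynomial algorithms based on covering nets are known \cite{SW,BHnets}. The constant $50$ is not optimized, and the second bound in Eq.~\eqref{eq:eps} is of interest for its scaling at large $n$.
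\end{remark}

The dependence on $k$ cannot be improved for fixed $n$, and the dependence on $n$ cannot be removed.

\begin{theorem}\label{thm:lower}
For all $n\geq2$ and $k\geq1$, there is an assemblage with $n$ outcomes such that $\nu_k=1$ and
\begin{equation}
\Delta\geq\frac1{12}\min\biggl\{1,\sqrt{\frac{\log_2n}{k}}\biggr\}.
\end{equation}
For $n=2$, the supremum of $\Delta$ over assemblages with $\nu_k=1$ lies between $1/\sqrt{8k}$ and $1/\sqrt{4k}$.
\end{theorem}

The proof is in the supplementary material. At small fixed accuracy, the worst-case level therefore lies between order $\ln n$ and order $\ln^2n$. We do not know which is correct, nor whether the partial transpose constraints in $\nu_{k,1}$ improve the rate.

As an illustration, let Alice try to steer several parties at once. No symmetry of the state is assumed.

\begin{corollary}\label{cor:mono}
Let Alice share a finite-dimensional state with $k$ Bobs of equal dimension, and let her $n$-outcome measurements produce the assemblage $\varrho_j$ for the $j$th Bob. Then
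\begin{equation}
\Delta\Bigl(\frac1k\sum_j\varrho_j\Bigr)\leq\varepsilon(n,k).
\end{equation}
If all Bobs use the same set of measurements, the average correlation $p(a,b|x,y)$ is within total variation distance $\varepsilon(n,k)$ of one Bell-local correlation, simultaneously for all $x$ and $y$.
\end{corollary}
\begin{proof}
Average the state over permutations of the Bobs. Its canonical purification on $AA'B_1B_1'\cdots B_kB_k'$ is invariant under permutations of the pairs $B_jB_j'$. The assemblage on $B_1B_1'$ thus has $\nu_k=1$, and Theorem~\ref{thm:main} applies to it. Discarding $B_1'$ preserves unsteerability and contracts trace distance. Measuring $B_1$ also contracts the distance and turns a local hidden state model into a local hidden variable model.
\end{proof}

Earlier general monogamy results for Bell correlations need $k$ to be at least the number of Bob's settings \cite{TDS}, or control the error only on average for independently chosen settings \cite{BH}. Corollary~\ref{cor:mono} needs neither restriction. Unlike the nonsignalling result of Ref.~\cite{BH}, it relies on the correlations being quantum.

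In summary, we extended the quadratic universal steering inequalities to a complete family that keeps their linear cost in the number of settings. The level required for a given accuracy is independent of the dimension and of the number of settings, and it is polylogarithmic in the number of outcomes. The convergence rate is optimal for any fixed number of outcomes. The same estimates limit how well steering and Bell nonlocality can be shared among many parties in systems of any size.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}
\textbf{\large Supplementary material: Complete universal steering inequalities with dimension-independent convergence}
\end{center}

We first prove Proposition~\ref{pro:compare}. We then prove the two bounds in Proposition~\ref{pro:key}, placing the auxiliary lemmas after the arguments that use them. The last section proves Theorem~\ref{thm:lower}. Throughout, $\|\cdot\|$ is the vector or operator norm, $\<X\>_\varphi=\<\varphi|X|\varphi\>$, and $X^{(j)}$ is $X$ acting on site $j$.

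\section{Proof of Proposition \ref{pro:compare}}

\begin{proof}
For a Hermitian operator $X$ on $\Sym^2$, define a superoperator $\hat X$ by $\dbra C\hat X\dket{C'}=\tr[X(C^\dag\otimes C')]$. Let $\mathsf S$ be the swap. Since $X=\mathsf SX$,
\begin{equation}
\dbra C\hat X\dket C=\tr\bigl[X(C^\dag\otimes1)\mathsf S(C\otimes1)\bigr].
\end{equation}
The operator $(C^\dag\otimes1)\mathsf S(C\otimes1)$ has a positive partial transpose, because $\mathsf S$ does. Hence $X\trianglerighteq0$ implies $\hat X\geq0$. The definition also gives $\hat X\dket Q=\dket{\mathcal M_Q(X)}$. Moreover, $\Tr(\mathcal R_Q\hat X)=\tr\mathcal M_Q(X)$: both sides equal $\tr(Q\psi)$ for $X=\psi\otimes\psi$ with $\psi$ a pure state, and such operators span all operators on $\Sym^2$.

Take an optimal point for $\nu_{2,Q}$. The Cauchy--Schwarz inequality for the positive form $\hat\omega_{a|x}$ gives
\begin{equation}
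\hat\Omega\geq\sum_a\hat\omega_{a|x}\geq\sum_a\frac{\hat\omega_{a|x}\dket Q\dbra Q\hat\omega_{a|x}}{\dbra Q\hat\omega_{a|x}\dket Q}=\sum_a\frac{\dket{\rho_{a|x}}\dbra{\rho_{a|x}}}{\tr(Q\rho_{a|x})},
\end{equation}
where terms with $\rho_{a|x}=0$ are omitted. So $\hat\Omega$ is feasible in Eq.~\eqref{eq:tau}, and $\tau_Q\leq\Tr(\mathcal R_Q\hat\Omega)=\nu_{2,Q}$.

For the second claim, choose $\mathcal F$ to be the sum over $x$ of the right-hand sides in Eq.~\eqref{eq:tau}. Then $\tau_Q\leq\sum_{a,x}\tr(Q\rho_{a|x}^2)/\tr(Q\rho_{a|x})\leq mn/d$, since $\rho_{a|x}\leq\rho_B=1/d$.
\end{proof}

\section{Proof of the first bound in Proposition \ref{pro:key}}

In this section and the next we fix a test. Since $\nu_k(\varrho)=1$, there are a state $\Omega$ on $\Sym^k$ and lifts $\omega_{a|x}$ with $\sum_a\omega_{a|x}=\Omega$ for every $x$.

\begin{proof}
Let $\mathcal H_A$ be a copy of the support of $\Omega$. The operators $A_{a|x}=(\Omega^{-1/2}\omega_{a|x}\Omega^{-1/2})^{\mathrm T}$, transposed in an eigenbasis of $\Omega$, form measurements on $\mathcal H_A$. On the canonical purification of $\Omega$ they prepare the operators $\omega_{a|x}$. Therefore $V(\varrho)\leq\lambda$, where $\lambda$ is the largest eigenvalue of the compression of
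\begin{equation}
H=\sum_x\mu_x\sum_aA_{a|x}\otimes F_{a|x}^{(1)}
\end{equation}
to $\mathcal H_A\otimes\Sym^k$. Let $\Psi$ be a corresponding eigenvector, and choose $\alpha$, $u$, and the normalization of $\Psi$ as in Lemma~\ref{lem:argmax} below. The eigenvalue equation gives $\lambda=\<\alpha\otimes u^{\otimes k}|H|\Psi\>$.

Fix $x$ and suppress it. Write $A_a\alpha=p_a\alpha+\alpha_a$ and $F_au=f_au+\chi_a$ with $\alpha_a\perp\alpha$ and $\chi_a\perp u$. Then $\{p_a\}$ is a probability distribution, $\|\alpha_a\|^2\leq p_a(1-p_a)$, and $\|\chi_a\|^2\leq f_a(1-f_a)\leq1/4$. By Lemma~\ref{lem:argmax}, the terms containing only one of $\alpha_a,\chi_a$ vanish. The contribution of $x$ is thus
\begin{equation}
\sum_ap_af_a+\sum_a\<\alpha_a\otimes\chi_a\otimes u^{\otimes(k-1)}|\Psi\>,
\end{equation}
and its real part is at most
\begin{equation}
\max_af_a+\frac1{2\sqrt k}\sum_a\sqrt{p_a(1-p_a)}\leq\max_af_a+\frac12\sqrt{\frac{n-1}k}.
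\end{equation}
The last step is the Cauchy--Schwarz inequality. Averaging over $x$ gives $\lambda\leq\beta+\frac12\sqrt{(n-1)/k}$.
\end{proof}

The following lemma is the argmax estimate of Jeronimo, Wu, and Xu \cite{JWX}, in the form needed here.

\begin{lemma}\label{lem:argmax}
Let $\mathcal H_A$ and $\mathcal K$ be finite dimensional and $0\neq\Psi\in\mathcal H_A\otimes\Sym^k(\mathcal K)$. Choose unit vectors $\alpha,u$ maximizing $|\<\alpha\otimes u^{\otimes k}|\Psi\>|$, and rescale $\Psi$ so that this overlap equals $1$. Then, for $\alpha'\perp\alpha$ and $\chi\perp u$,
\begin{gather}
\<\alpha'\otimes u^{\otimes k}|\Psi\>=0,\qquad\<\alpha\otimes\chi\otimes u^{\otimes(k-1)}|\Psi\>=0,\\
|\<\alpha'\otimes\chi\otimes u^{\otimes(k-1)}|\Psi\>|\leq\frac{\|\alpha'\|\,\|\chi\|}{\sqrt k},\qquad
|\<\alpha\otimes\chi^{\otimes2}\otimes u^{\otimes(k-2)}|\Psi\>|\leq\frac{\|\chi\|^2}{k-1},
\end{gather}
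where the last inequality assumes $k\geq2$.
\end{lemma}
\begin{proof}
The maximal overlap is nonzero because tensor powers span the symmetric subspace. Put $\Phi(y)=(1\otimes\<y|^{\otimes k})\Psi\in\mathcal H_A$. Maximality gives $\|\Phi(y)\|\leq\|y\|^k$ and $\Phi(u)=\alpha$, which proves the first identity. For a unit vector $\chi\perp u$, expand
\begin{equation}
\Phi(u+\bar z\chi)=\alpha+kz\,\xi+\tbinom k2z^2\zeta+O(|z|^3),
\end{equation}
where $\xi$ and $\zeta$ are the contractions of $\Psi$ with $\chi\otimes u^{\otimes(k-1)}$ and $\chi^{\otimes2}\otimes u^{\otimes(k-2)}$. The squared norm is at most $(1+|z|^2)^k$ for all complex $z$. The first order in $z$ forces $\<\alpha|\xi\>=0$. The second order, with a suitable phase of $z$, gives $k\|\xi\|^2+(k-1)|\<\alpha|\zeta\>|\leq1$.
\end{proof}

\section{Proof of the second bound in Proposition \ref{pro:key}}

Let $r\geq2$ be an integer and $t>0$. Put $s=t/r$ and $g=e^s-1$, and assume
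\begin{equation}\label{eq:regime}
t\geq8\ln n,\qquad rg^2\leq1/8.
\end{equation}
Fix a setting $x$ and suppress it. On a set $T$ of at most $r$ sites, define
\begin{equation}\label{eq:K}
h_a=s\sum_{j\in T}F_a^{(j)},\quad L_a=e^{h_a/2},\quad Z=\sum_aL_a^2,\quad R_w=(Z+w)^{-1},\quad K_{a,w}=L_aR_w,
\end{equation}
where $w>0$. We abbreviate $\int_i=\sum_a\int_0^\infty dw$ for $i=(a,w)$. Since $\int_0^\infty R_w^2\,dw=Z^{-1}$,
\begin{equation}\label{eq:norm}
\int_iK_i^\dag K_i=1,\qquad\int_iK_iK_i^\dag=\sum_aL_aZ^{-1}L_a=:Y.
\end{equation}
For $|T|=r$, put $\bar F_a=h_a/t$ and $P=(\ln Z)/t$. Operator monotonicity of the logarithm gives $P\geq\bar F_a$ for every $a$. All these operators commute with permutations of $T$, so they restrict to the block space $\mathcal K=\Sym^r$.

\begin{remark}
The $K_i$ are Kraus operators for the integral pretty good measurement \cite{BT,GPSTW}, applied to exponential weights as in Ref.~\cite{MT}. Selecting a nearly best observable from $O(\ln n)$ independent copies is known to be possible \cite{COPW}, and agreement between independent runs is the subject of replicable learning \cite{ILPS,Bun}. We need agreement between blocks of an arbitrary entangled symmetric state, and we prove it from scratch.
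\end{remark}

For any square-integrable family $\{K_i\}$ on $\mathcal K$, we measure the disagreement between two of three blocks by
\begin{equation}
\mathcal D=\int_i(D_i^\dag D_i+D_iD_i^\dag),\qquad D_i=K_i\otimes1\otimes1-1\otimes K_i\otimes1.
\end{equation}
We measure the fluctuation in a unit vector $\varphi\in\mathcal K$ by
\begin{equation}\label{eq:v}
v(\varphi)=\int_i\bigl(\|K_i\varphi-c_i\varphi\|^2+\|K_i^\dag\varphi-\bar c_i\varphi\|^2\bigr),\qquad c_i=\<K_i\>_\varphi.
\end{equation}

\begin{proof}[Proof of the second bound]
Since $V\leq1$, we may assume $50(\ln^2n/k)^{1/3}<1$. Then $k\geq18$, so $r=\lfloor k/3\rfloor\geq8k/27$ and
\begin{equation}
q:=\Bigl(\frac{\ln^2n}r\Bigr)^{1/3}\leq\frac32\Bigl(\frac{\ln^2n}k\Bigr)^{1/3}<0.03.
\end{equation}
Choose $t=(\ln n)/(3q)$. Then $rs^2=q/9$ and $s=q^2/(3\ln n)<10^{-3}$, so $rg^2\leq1.01\,q/9$. Thus Eq.~\eqref{eq:regime} holds.

Let $\sigma$ be the marginal of $\Omega$ on $3r$ sites. It is supported on $\Sym^{3r}\subset\Sym^3(\mathcal K)$. Restoring the label $x$, put $G=\sum_x\mu_xP_x$. Permutation symmetry of the lifts and $\bar F_{a|x}\leq P_x$ give
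\begin{equation}
V(\varrho)=\sum_x\mu_x\sum_a\tr(\omega_{a|x}\bar F_{a|x})\leq\tr[\sigma(G\otimes1\otimes1)].
\end{equation}
Apply Lemma~\ref{lem:round} to $G$ and the union over $x$ of the families $\{2\sqrt{\mu_x}K_{i|x}\}$. We obtain a unit vector $\varphi\in\mathcal K$ with
\begin{equation}
V(\varrho)\leq\sum_x\mu_x\bigl[\<P_x\>_\varphi-4v_x(\varphi)+4\tr(\sigma\mathcal D_x)\bigr]
\leq\sum_x\mu_x\max_a\<\bar F_{a|x}\>_\varphi+\frac{8\ln n}t+80rg^2.
\end{equation}
The second step uses Lemmas~\ref{lem:agree} and \ref{lem:sound}. The first term on the right depends only on the one-site marginal of $\varphi$ and is convex in it, so it is at most $\beta$. The other two terms sum to at most $24q+9q\leq50(\ln^2n/k)^{1/3}$.
\end{proof}

It remains to prove the lemmas. The first converts agreement between blocks into small fluctuation in a single vector.

\begin{lemma}\label{lem:round}
Let $G$ be Hermitian on $\mathcal K$, let $\{K_i\}$ be a square-integrable family on $\mathcal K$, and let $\sigma$ be a state on $\Sym^3(\mathcal K)$. There is a unit vector $\varphi\in\mathcal K$ such that
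\begin{equation}
\tr[\sigma(G\otimes1\otimes1-\mathcal D)]\leq\<G\>_\varphi-v(\varphi).
\end{equation}
\end{lemma}
\begin{proof}
Split each $K_i$ into its Hermitian real and imaginary parts. Each part $X$ contributes $2(X\otimes1\otimes1-1\otimes X\otimes1)^2$ to $\mathcal D$ and $2\Var_\varphi X$ to $v(\varphi)$, and there are no cross terms.

Let $\lambda$ be the largest eigenvalue of the compression of $G\otimes1\otimes1-\mathcal D$ to $\Sym^3(\mathcal K)$, with eigenvector $\Psi$. The left side of the claim is at most $\lambda$. Apply Lemma~\ref{lem:argmax} with $k=3$ and $\mathcal H_A=\mathbb C$, call the maximizer $\varphi$, and put $W(O)=\<\varphi^{\otimes3}|O|\Psi\>$. Then $\lambda=W(G\otimes1\otimes1)-W(\mathcal D)$. For an operator on a single block, $W$ equals the expectation in $\varphi$. Writing $X\varphi=\<X\>_\varphi\varphi+\chi$, we have $\|\chi\|^2=\Var_\varphi X$ and
\begin{equation}
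\operatorname{Re}W\bigl((X\otimes1\otimes1-1\otimes X\otimes1)^2\bigr)=2\|\chi\|^2-2\operatorname{Re}\<\chi\otimes\chi\otimes\varphi|\Psi\>\geq\|\chi\|^2.
\end{equation}
Hence $\operatorname{Re}W(\mathcal D)\geq v(\varphi)$.
\end{proof}

The remaining lemmas concern the family in Eq.~\eqref{eq:K}, under assumption \eqref{eq:regime}. The next one expresses that the $L_a$ almost commute, with constants independent of $n$ and $d$.

\begin{lemma}\label{lem:commute}
For $1\leq|T|\leq r$ we have $Y\leq19/18$. If $|T|<r$ and $Z'$ is the operator $Z$ for $T$ with one site added, then $\|(Z'-Z)Z^{-1}\|\leq10g/9$.
\end{lemma}
\begin{proof}
The operator $U_{ab}=L_b^{-1}L_aL_b^2L_a^{-1}L_b^{-1}$ is the $|T|$-fold tensor power of
\begin{equation}
1+e^{-sF_b/2}\,[e^{sF_a/2},e^{sF_b}]\,e^{-sF_a/2}e^{-sF_b/2}.
\end{equation}
The two entries of the commutator have spectra in intervals of lengths $g/2$ and $g$. Subtracting the midpoints shows that the commutator has norm at most $g^2/4$. The other factors are contractions, so $\|U_{ab}-1\|\leq e^{rg^2/4}-1\leq1/20$. Now
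\begin{equation}
L_aZL_a^{-1}=\sum_bL_bU_{ab}L_b=Z^{1/2}(1+\Xi_a)Z^{1/2},\qquad\Xi_a=\sum_bZ^{-1/2}L_b(U_{ab}-1)L_bZ^{-1/2}.
\end{equation}
The column $(L_bZ^{-1/2})_b$ is an isometry, so $\|\Xi_a\|\leq1/20$. Inverting and multiplying by $L_a$ on both sides gives
\begin{equation}\label{eq:EZ}
L_a^2Z^{-1}=L_aZ^{-1/2}(1+\Xi_a)^{-1}Z^{-1/2}L_a.
\end{equation}
We have $\|(1+\Xi_a)^{-1}-1\|\leq1/19$. Summing Eq.~\eqref{eq:EZ} over $a$ and taking Hermitian parts yields $1\geq\frac{18}{19}Y$.

For the second claim, Eq.~\eqref{eq:EZ} gives
\begin{equation}
(Z'-Z)Z^{-1}=\sum_aL_a^2Z^{-1}\otimes(e^{sF_a}-1)=\sum_aL_aZ^{-1/2}\bigl[(1+\Xi_a)^{-1}\otimes(e^{sF_a}-1)\bigr]Z^{-1/2}L_a.
\end{equation}
Each bracket has norm at most $20g/19$, and the column $(Z^{-1/2}L_a)_a$ has squared norm $\|Y\|\leq19/18$.
\end{proof}

\begin{lemma}\label{lem:agree}
Every state $\sigma$ on $\Sym^{3r}$ satisfies $\tr(\sigma\mathcal D)\leq20rg^2$.
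\end{lemma}
\begin{proof}
We first bound the effect of adding one site. Let unprimed operators refer to $r-1$ sites and primed ones to the enlarged set, and suppress $w$. Then
\begin{equation}
L_a'-L_a=L_a\otimes(e^{sF_a/2}-1),\quad\|e^{sF_a/2}-1\|\leq\frac g2,\quad0\leq Z'-Z\leq gZ,\quad R'-R=-R(Z'-Z)R'.
\end{equation}
Let $\psi$ be a unit vector, possibly on further sites as well. For a family of vectors $\xi_i$ write $\|\xi_i\|_2=(\int_i\|\xi_i\|^2)^{1/2}$.

For the operators $K_i$, use $K_i'-K_i=(L_a'-L_a)R'+L_a(R'-R)$. Note that $\int\|Z^{1/2}R'\psi\|^2dw\leq1$, by $Z\leq Z'$ and Eq.~\eqref{eq:norm}. The first term therefore contributes at most $g/2$. For the second, write $Z'-Z=Z^{1/2}\Theta Z^{1/2}$ with $0\leq\Theta\leq g$. Since $\|Z^{1/2}RZ^{1/2}\|\leq1$,
\begin{equation}
\sum_a\|L_a(R'-R)\psi\|^2=\|Z^{1/2}RZ^{1/2}\Theta Z^{1/2}R'\psi\|^2\leq g^2\|Z^{1/2}R'\psi\|^2.
\end{equation}
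Hence $\|(K_i'-K_i)\psi\|_2\leq3g/2$.

For the adjoints, use
\begin{equation}
K_i'^\dag-K_i^\dag=-R(Z'-Z)\,K_i'^\dag+K_i^\dag\otimes(e^{sF_a/2}-1).
\end{equation}
Lemma~\ref{lem:commute} and $\|ZR\|\leq1$ give $\|R(Z'-Z)\|=\|(Z'-Z)R\|\leq10g/9$. The same lemma bounds $\|K_i^\dag\psi\|_2^2$ and $\|K_i'^\dag\psi\|_2^2$ by $19/18$. Altogether,
\begin{equation}\label{eq:step}
\|(K_i'-K_i)\psi\|_2^2+\|(K_i'^\dag-K_i^\dag)\psi\|_2^2\leq\Bigl[\frac94+\frac{19}{18}\Bigl(\frac{10}9+\frac12\Bigr)^2\Bigr]g^2\leq5g^2.
\end{equation}

It suffices to treat a pure state $\psi\in\Sym^{3r}$. Pair the $j$th site of the first block with the $j$th site of the second. A string $z\in\{0,1\}^r$ selects one site from each pair, giving a set $T(z)$. Let $f(z)$ be the vector with components $K_i\psi$ and $K_i^\dag\psi$ for all $i$, where $K_i$ acts on $T(z)$. Flipping one bit removes one site and adds another. By Eq.~\eqref{eq:step} and the triangle inequality, it changes $f$ by a squared norm of at most $20g^2$. With $\bar z$ the complementary string, Enflo's inequality \cite{Enflo} states that
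\begin{equation}
\mathbb E_z\|f(z)-f(\bar z)\|^2\leq\sum_{j=1}^r\mathbb E_z\|f(z)-f(z\oplus e_j)\|^2.
\end{equation}
(In terms of Walsh coefficients, the two sides are $4\sum_{|I|\text{ odd}}\|\hat f(I)\|^2$ and $4\sum_I|I|\,\|\hat f(I)\|^2$.) The right side is at most $20rg^2$. Since $\psi$ is invariant under exchanges within pairs, every term on the left equals $\<\mathcal D\>_\psi$.
\end{proof}

The last lemma shows that small fluctuation forces a single outcome to be nearly optimal.

\begin{lemma}\label{lem:sound}
Every unit vector $\varphi\in\mathcal K$ satisfies $\<P\>_\varphi\leq\max_a\<\bar F_a\>_\varphi+(8\ln n)/t+4v(\varphi)$.
\end{lemma}
\begin{proof}
Put $\Lambda=t+\ln n$. The spectra of $h_a$ and $\ln Z$ lie in $[0,\Lambda]$, so $\Gamma:=\min_a\<\ln Z-h_a\>_\varphi$ lies in $[0,\Lambda]$. Let $\theta_w$ be the point of $[0,\Lambda]$ nearest to $\ln w$. Denoting positive parts by $(\cdot)_+$, define
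\begin{equation}
C_{a,w}=(\theta_w-h_a)_+\leq(\ln w-h_a)_+,\qquad C_w'=(\ln Z-\theta_w)_+\leq(\ln Z-\ln w)_+.
\end{equation}
Both operators lie between $0$ and $\Lambda$, and $\ln Z-h_a\leq C_{a,w}+C_w'$. For $i=(a,w)$, the inequality $\|\xi+\xi'\|^2\leq2\|\xi\|^2+2\|\xi'\|^2$ gives
\begin{align}
|c_i|^2\<C_{a,w}\>_\varphi&\leq2\<K_i^\dag C_{a,w}K_i\>_\varphi+2\Lambda\|K_i\varphi-c_i\varphi\|^2,\\
|c_i|^2\<C_w'\>_\varphi&\leq2\<K_iC_w'K_i^\dag\>_\varphi+2\Lambda\|K_i^\dag\varphi-\bar c_i\varphi\|^2.
\end{align}
By Eqs.~\eqref{eq:norm} and \eqref{eq:v}, $\int_i|c_i|^2\geq1-v(\varphi)$. Adding the two inequalities, integrating, and using $\Gamma\leq\Lambda$, we find
\begin{equation}\label{eq:gap}
\Gamma\leq2\<J\>_\varphi+2\<J'\>_\varphi+3\Lambda v(\varphi),\qquad J=\int_iK_i^\dag C_{a,w}K_i,\quad J'=\int_iK_iC_w'K_i^\dag.
\end{equation}

The function $\phi_w(y)=y\ln(1+w/y)=\int_0^wy(y+z)^{-1}dz$ is operator concave on $y>0$, and $L_aC_{a,w}L_a\leq\phi_w(L_a^2)$. Hence $\sum_aL_aC_{a,w}L_a\leq n\phi_w(Z/n)$, which is a function of $Z$. Substituting $w=zZ$ in each eigenspace gives
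\begin{equation}
J\leq\int_0^\infty\frac{\ln(1+nz)}{(1+z)^2}\,dz\leq\ln n+\int_0^\infty\frac{\ln(1+z)}{(1+z)^2}\,dz=\ln n+1.
\end{equation}
The same substitution and Lemma~\ref{lem:commute} give
\begin{equation}
J'\leq\sum_aL_aZ^{-1}L_a\int_0^1\frac{\ln(1/z)}{(1+z)^2}\,dz=Y\ln2\leq1.
\end{equation}
So Eq.~\eqref{eq:gap} yields $\Gamma\leq2\ln n+4+3\Lambda v(\varphi)\leq8\ln n+4t\,v(\varphi)$, where we used $n\geq2$ and $\Lambda\leq9t/8$. Dividing by $t$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

The construction uses anticommuting observables, a standard source of steering with many settings (cf.\ Ref.~\cite{Marc}).

\begin{proof}
Let $N$ be the largest odd integer not exceeding $\log_2n$, so that $N\geq\frac13\log_2n$. Let $k'$ be the odd member of $\{k,k+1\}$. Bob's space is a tensor product of $N$ factors, and the $i$th factor carries $M$ mutually anticommuting Hermitian involutions $\gamma_{i,1},\dots,\gamma_{i,M}$. A setting $x\in\{1,\dots,M\}^N$ selects the commuting observables $\gamma_{i,x_i}$. Let $p_{x,\psi}$ be their joint distribution on $\{\pm1\}^N$ in a pure state $\psi$, and take $\mu$ uniform.

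For a nonempty set $I$ of factors, the products $\prod_{i\in I}\gamma_{i,x_i}$ anticommute as one $x_i$ with $i\in I$ varies. The squared expectations of anticommuting involutions sum to at most $1$, because every real unit linear combination of them is an involution. Thus each nontrivial Walsh coefficient of $p_{x,\psi}$ has mean square at most $1/M$ over $x$. By Parseval's identity and the Cauchy--Schwarz inequality, the total variation distance from $p_{x,\psi}$ to the uniform distribution has mean at most $\delta=\frac12\sqrt{2^N/M}$, for every $\psi$.

Let $\Omega=\int\psi^{\otimes k'}d\psi$ be the maximally mixed state on $\Sym^{k'}$. For $a\in\{\pm1\}^N$, let $\Pi_{a|x}$ project onto the event that, for each $i$, the majority value of $\gamma_{i,x_i}$ over the $k'$ sites is $a_i$. These projectors commute with permutations, so the operators $\omega_{a|x}=\Omega\Pi_{a|x}$ are positive and sum to $\Omega$. Their marginals form an assemblage with $2^N\leq n$ outcomes and $\nu_k=\nu_{k'}=1$.

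Let $F_{a|x}$ project onto the positive spectrum of $\sum_ia_i\gamma_{i,x_i}$, and set $F_{a|x}=0$ for unused outcomes. Under the uniform distribution each of these events has probability $1/2$, so $\beta\leq\frac12+\delta$. In computing $V$, replacing $p_{x,\psi}$ by the uniform distribution on all $k'$ sites costs at most $k'\delta$. After this replacement, the products of $a_i$ with the value of $\gamma_{i,x_i}$ on the first site are independent signs with mean $\eta=b_{k'}$, where
\begin{equation}
b_j=2^{-(j-1)}\binom{j-1}{(j-1)/2},\qquad b_1=1,\qquad b_j\geq\frac1{\sqrt{2(j-1)}}\quad(j\geq3\text{ odd}).
\end{equation}
In particular, $\eta\geq1/\sqrt{2k}$. Let $\frac12+B(\eta)$ be the probability that $N$ independent signs of mean $\eta$ have a positive sum. Equation~\eqref{eq:dual} gives $\Delta\geq B(\eta)-(k'+1)\delta$. The function $B$ is increasing, $B(0)=0$, and for $0\leq\eta\leq N^{-1/2}$,
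\begin{equation}
B'(\eta)=\frac N2\,b_N(1-\eta^2)^{(N-1)/2}\geq\sqrt{\frac N{8e}}.
\end{equation}
It follows that
\begin{equation}
B(b_{k'})\geq\frac{\min\{1,b_{k'}\sqrt N\}}{\sqrt{8e}}\geq\frac1{\sqrt{48e}}\min\biggl\{1,\sqrt{\frac{\log_2n}k}\biggr\}.
\end{equation}
Since $\sqrt{48e}<12$, the first claim holds for large enough $M$. For $n=2$ we have $N=1$ and $B(b_{k'})=b_{k'}/2\geq1/\sqrt{8k}$. Letting $M\to\infty$ gives the lower bound on the supremum, and Theorem~\ref{thm:main} gives the upper bound.
\end{proof}

\end{document}
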